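\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}

\begin{document}

\title{One reduction for the kernel by $H$-walks dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the arcs of a digraph $D$ are colored with the vertices of a
digraph $H$. A walk of $D$ is an $H$-walk if its colors, read in order, form
a walk of $H$. A kernel by $H$-walks is a set of vertices, no two of them
joined by an $H$-walk, which every other vertex can reach by an $H$-walk.

Galeana-S\'anchez and Hern\'andez-Cruz showed that, for each $H$, either such
a kernel always exists, or deciding its existence is $NP$-complete. Their
proof uses a structural classification of the digraphs $H$ and three
reductions. We prove the same theorem with one short reduction from
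satisfiability and no classification. The only result we assume is the
$NP$-completeness of satisfiability.
\end{abstract}

\section{Introduction} \label{sec:intro}

By a theorem of Sands, Sauer and Woodrow \cite{SSW}, a kernel by
monochromatic paths exists whenever only two colors appear on the arcs of a
digraph. Linek and Sands \cite{LS} proposed allowing some changes of color
along a walk, and recording the allowed changes in a second digraph.

Let $H=(V_H,A_H)$ be a digraph in which loops are permitted. An
{\em $H$-arc-colored digraph} is a loopless digraph $D=(V_D,A_D)$ together
with a map $c\colon A_D\to V_H$. A walk of $D$ is an {\em $H$-walk} if
$(c(e),c(f))\in A_H$ whenever it traverses an arc $f$ immediately after an
arc $e$. In particular, a single arc is always an $H$-walk. A set
$K\subseteq V_D$ is {\em independent by $H$-walks} if no $H$-walk goes from a
vertex of $K$ to a different vertex of $K$, and {\em absorbent by $H$-walks}
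if from each vertex outside $K$ there is an $H$-walk ending in $K$. A set with
both properties is a {\em kernel by $H$-walks}. For a fixed $H$, the
{\em kernel by $H$-walks problem} asks whether a given $H$-arc-colored digraph
has such a set. When the answer is always affirmative, $H$ is called a
{\em panchromatic pattern}; the study of these patterns began with Arpin and
Linek \cite{AL}.

The purpose of this note is to give a simpler proof of the following
dichotomy.

\begin{thm}[Galeana-S\'anchez and Hern\'andez-Cruz \cite{GH}] \label{mainthm}
For every digraph $H$, the kernel by $H$-walks problem is solvable in constant
time if $H$ is a panchromatic pattern, and is $NP$-complete otherwise.
\end{thm}

The proof in \cite{GH}, which is the only earlier one we know, starts from the
description of the panchromatic patterns given by Galeana-S\'anchez and
Strausz \cite{GS}. Results of Hell and Hern\'andez-Cruz on matrix partitions
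\cite{HH} turn this description into a list of eleven forbidden induced
subdigraphs. Two reductions from the kernel problem then cover the patterns
with a missing loop and seven members of the list, and a reduction from graph
coloring covers the other four. Ben\'itez-Bobadilla, Galeana-S\'anchez and
Hern\'andez-Cruz \cite{BGH} later reported an error in the proof of a key
lemma of \cite{GS}, and remarked that the argument for the dichotomy survives
it. Our proof uses neither \cite{GS} nor \cite{HH}, and it treats all the
non-panchromatic patterns alike.

Two of its ideas are borrowed. The shape of the construction is that of
Chv\'atal's proof that the ordinary kernel problem is $NP$-complete \cite{C},
which has a $2$-cycle for each variable and a $3$-cycle for each clause. We
replace the $3$-cycle with an arbitrary digraph having no kernel by $H$-walks.
The use of such a digraph to force a kernel to meet a prescribed set, with a
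forbidden change of color to stop the walks there, comes from the coloring
reduction in \cite[Section 4]{GH}. That reduction needs two looped vertices of
$H$ with no arc between them in either direction, so other patterns call for
other arguments. Our contribution is the observation that, in Chv\'atal's
layout, one missing arc or loop of $H$ is enough. Every non-panchromatic
pattern has one.

All our digraphs are finite, and walks, paths and cycles are directed. A
{\em digon} is a cycle of length $2$, and a strong component is
{\em terminal} if no arc leaves it. Other standard terms can be found in
\cite{BJG}. The problem \textsc{Sat} asks whether a Boolean formula in
conjunctive normal form has a satisfying assignment; it is $NP$-complete
\cite{Cook}.

Section \ref{sec:algorithm} deals with membership in $NP$, and Section
\ref{sec:reduction} contains the reduction. Theorem \ref{mainthm} is deduced
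in Section \ref{sec:main}. In Section \ref{sec:conclusions} we discuss two
variations, one of which concerns a question from \cite{GH} about $H$-paths.

\section{A reachability test} \label{sec:algorithm}

As in \cite{GH}, a proposed kernel is checked by a search that remembers how
each vertex was entered. We phrase it as ordinary reachability among arcs.

\begin{lem} \label{inNP}
For every digraph $H$, the kernel by $H$-walks problem belongs to $NP$.
\end{lem}

\begin{proof}
Given $D$, let $L$ be the digraph with vertex set $A_D$ which has an arc from
$(u,v)$ to $(v,w)$ whenever $(c(u,v),c(v,w))\in A_H$. The walks of $L$ are
exactly the arc sequences of the $H$-walks of $D$ of positive length. Thus,
for $u\ne v$, there is an $H$-walk from $u$ to $v$ if and only if $L$ has a
walk, possibly of length zero, from an arc with tail $u$ to an arc with head
$v$. Breadth-first search decides this for all pairs $u,v$ in polynomial time,
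and the answers determine whether a given set is a kernel by $H$-walks.
\end{proof}

\section{The reduction} \label{sec:reduction}

Throughout this section, $H$ is a digraph which is not a panchromatic pattern.
By definition, there is an $H$-arc-colored digraph with no kernel by
$H$-walks. Fix one and call it $F$.

\begin{lem} \label{missing}
There are colors $red, blue\in V_H$, possibly equal, such that
$(red,blue)\notin A_H$.
\end{lem}

\begin{proof}
Otherwise, every walk of $F$ is an $H$-walk. Choose one vertex in each
terminal strong component of $F$. Every vertex reaches a chosen one, and no
chosen vertex reaches another. Hence $F$ has a kernel by $H$-walks, a
contradiction.
\end{proof}

Fix such a pair of colors. From a formula $\varphi$ in conjunctive normal form
we build an $H$-arc-colored digraph $D_\varphi$ in two steps.
\begin{itemize}
\item For each variable $x$, take the literals $x$ and $\bar x$ as vertices,
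and join them by the blue arcs $(x,\bar x)$ and $(\bar x,x)$.
\item For each clause $C$, take a new copy $F_C$ of $F$, with its coloring,
and add a red arc from every vertex of $F_C$ to every literal of $C$.
\end{itemize}

\begin{lem} \label{reduction}
The formula $\varphi$ is satisfiable if and only if $D_\varphi$ has a kernel
by $H$-walks.
\end{lem}

\begin{proof}
Given a satisfying assignment, let $K$ be the set of true literals. Each digon
$\{x,\bar x\}$ contains exactly one vertex of $K$, and no arc leaves this
digon, so $K$ is independent by $H$-walks. Each false literal has an arc to
its negation, and each vertex of $F_C$ has an arc to a true literal of $C$.
Thus $K$ is also absorbent by $H$-walks.

Conversely, let $K$ be a kernel by $H$-walks of $D_\varphi$. Since $x$ and
$\bar x$ are adjacent, they are not both in $K$. Hence some assignment makes
all the literals in $K$ true, and it suffices to show that every clause has a
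literal in $K$.

Suppose that a clause $C$ has none. A walk can leave $F_C$ only by a red arc
to a literal of $C$, and the only arc out of that literal is blue. As
$(red,blue)\notin A_H$, an $H$-walk that leaves $F_C$ must stop at that
literal, which is not in $K$. So every $H$-walk from $F_C$ to $K$ lies
entirely in $F_C$, and therefore $K\cap V_{F_C}$ is absorbent by $H$-walks in
$F_C$. It is also independent by $H$-walks in $F_C$, because every $H$-walk of
$F_C$ is one of $D_\varphi$. Thus $F_C$ has a kernel by $H$-walks, contrary to
the choice of $F$.
\end{proof}

\section{Main result} \label{sec:main}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If $H$ is a panchromatic pattern, the algorithm that always answers ``yes'' is
correct. Otherwise, choose $F$, $red$ and $blue$ as in Section
\ref{sec:reduction}. They depend only on $H$, which is not part of the input,
so they are constants of the reduction. If $\varphi$ has $n$ variables and $m$
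clauses, then $D_\varphi$ has $2n+m|V_F|$ vertices and can be built in
polynomial time. By Lemma \ref{reduction}, this reduces \textsc{Sat} to the
kernel by $H$-walks problem, which is in $NP$ by Lemma \ref{inNP}.
\end{proof}

\section{Concluding remarks} \label{sec:conclusions}

Besides Theorem \ref{mainthm}, the paper \cite{GH} proves hardness on planar
or bipartite inputs for particular patterns. We have not reproved those
additional results. It also points out that its coloring reduction creates no
digons when $F$ has none, and this feature is easy to keep. Replace the digon
of each variable $x$ with a blue $4$-cycle $(x,\bar x,x',\bar x',x)$, where
$x'$ and $\bar x'$ are new vertices. A kernel by $H$-walks yields a satisfying
assignment exactly as before. In the other direction, the true literals form a
kernel by $H$-walks if $blue$ has a loop in $H$, and the true literals
together with their primed copies form one if it does not.

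The last problem in \cite{GH} asks for a dichotomy when $H$-walks are replaced
by {\em $H$-paths}, that is, $H$-walks with no repeated vertex. The obstacle
mentioned there is the lack of a characterization of the corresponding
patterns, which were subsequently studied in \cite{BGH}. Since our reduction
needs no characterization, it gives the following.

\begin{prop} \label{paths}
For every digraph $H$, either every $H$-arc-colored digraph has a kernel by
$H$-paths, or it is $NP$-hard to decide whether a given one does.
\end{prop}

\begin{proof}
Let $F$ be an $H$-arc-colored digraph with no kernel by $H$-paths. The proofs
of Lemmas \ref{missing} and \ref{reduction} remain valid word for word with
``path'' in place of ``walk'', so $\varphi\mapsto D_\varphi$ is again a
polynomial reduction from \textsc{Sat}.
\end{proof}

Proposition \ref{paths} asserts only hardness. The proof of Lemma \ref{inNP}
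does not carry over, because an $H$-walk need not contain an $H$-path with the
same ends. This leaves the following question.

\begin{problem}
For which digraphs $H$ does the kernel by $H$-paths problem belong to $NP$?
\end{problem}

\end{document}
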